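\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\Ltx{{L^2(\R_t\times\R^n_x)}}
\def\Lx{{L^2(\R^n_x)}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\supp{\operatorname{supp}}
\def\rank{\operatorname{rank}}
\def\dist{\operatorname{dist}}

\title[Smoothing estimates for non-dispersive equations]
{A direct proof of smoothing estimates for non-dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzhansky and Sugimoto proved the invariant smoothing estimate
\[
\n{\jp{x}^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\varphi(x)}_\Ltx
\leq C\n{\varphi}_\Lx\quad(s>1/2)
\]
for four classes of symbols whose gradient may vanish, using comparison
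principles and canonical transformations. We obtain all four cases from
one argument, which consists of duality, the Cauchy--Schwarz inequality
and a substitution in a single variable. No normal form of the symbol is
needed. With Hardy's inequality, the same argument gives their estimates
with the weights $|x|^{\alpha-1}$ and $\jp{x}^{-1}$, in some cases in a
larger range.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(\xi)$ be a real-valued function, and let
$u(t,x)=e^{ita(D_x)}\varphi(x)$ solve
\[
\left\{
\begin{aligned}
(i\partial_t+a(D_x))\,u(t,x)&=0\quad\text{in $\R_t\times\R^n_x$},\\
u(0,x)&=\varphi(x)\quad\text{in $\R^n_x$}.
\end{aligned}
\right.
\]
If $a$ is dispersive of order $m$, then $u$ gains $(m-1)/2$ derivatives
after integration in time. This subject has been developed in
\cite{CS}, \cite{Sj}, \cite{V}, \cite{KY}, \cite{KPV}, \cite{BK},
\cite{RS1} and many other papers. Without dispersiveness the usual
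estimates fail (Hoshiro \cite{Ho}). Ruzhansky and Sugimoto proposed to
replace them by the \emph{invariant estimate}
\begin{equation}\label{EQ:inv}
\n{\jp{x}^{-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\varphi(x)}_\Ltx
\leq C\n{\varphi}_\Lx\qquad(s>1/2)
\end{equation}
and its variants, among them
\begin{align}
\n{|x|^{\alpha-1}|\nabla a(D_x)|^{\alpha}e^{ita(D_x)}\varphi(x)}_\Ltx
&\leq C\n{\varphi}_\Lx,\label{EQ:inv2}\\
\n{\jp{x}^{-1}\jp{\nabla a(D_x)}^{1/2}e^{ita(D_x)}\varphi(x)}_\Ltx
&\leq C\n{\varphi}_\Lx.\label{EQ:inv3}
\end{align}
The main result of \cite{RS2}, stated there as Theorems 3.1--3.4,
establishes
\begin{itemize}
\item estimate \eqref{EQ:inv} for radial symbols whose profile has
finitely many critical points;
\item estimate \eqref{EQ:inv} for all real polynomials;
\item estimates \eqref{EQ:inv}--\eqref{EQ:inv3} for homogeneous symbols
of order two whose Hessian has rank at least $n-1$ at critical points;
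\item estimates \eqref{EQ:inv} and \eqref{EQ:inv3} for symbols that are
dispersive at infinity and have finitely many critical points, all
non-degenerate.
\end{itemize}
The first two cases are deduced there from dispersive model estimates by
comparison principles. In the last two, the symbol is brought to a normal
form by the Malgrange preparation theorem or the Morse lemma, and the
estimates are transferred by means of the weighted boundedness of Fourier
integral operators.

\medskip
The purpose of this paper is to prove all parts of these four theorems by
one short argument. The dual form of \eqref{EQ:inv} is an upper bound for
the integral of a \emph{non-negative} function against
$|\nabla a(\xi)|\,d\xi$. Such an integral can be cut into arbitrary pieces
and estimated pointwise. We bound the integrand by a function of $a(\xi)$
and $\xi_2,\ldots,\xi_n$ alone, and then take $a(\xi)$ as a new variable.
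All we need to know about $a$ is how often it takes a given value on a
line, and Rolle's theorem tells us that. Beyond calculus and Plancherel's
theorem, the only result we quote is Hardy's inequality, and it is not
needed for \eqref{EQ:inv}.

\medskip
The ingredients have a history. The closest earlier result is
\cite[Theorem 4.1]{KPV}, where Kenig, Ponce and Vega obtain local
smoothing by the substitution $\tau=a(\xi)$, assuming a bound on the number
of solutions along coordinate lines. The counting assumption below is
modelled on theirs, and their method also applies to radial and polynomial
symbols. A reduction to one variable for arbitrary polynomials occurs
already in Agmon \cite[Appendix A]{A}. The passage to a restriction
inequality by duality is standard (\cite{CS}, \cite{BK}). Chihara
\cite{Ch} proved such inequalities for homogeneous elliptic symbols by
writing the level sets as graphs, and a formal version of this argument for
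non-dispersive symbols is given in \cite[Section 2.2]{RS2}. For other
approaches to special cases see Morii \cite{Mo}, Chen \cite{C}, and Tadano
and Taira \cite{TT}.

The simplification offered here comes from three points:
\begin{itemize}
\item the substitution is made after duality, so that we need neither
branches of the inverse function, nor a decomposition of the data, nor a
description of the level sets;
\item the directions of the lines may vary from one region to another,
which removes the need for normal forms;
\item a one-dimensional Sobolev inequality, used at a variable scale,
reduces \eqref{EQ:inv2} and \eqref{EQ:inv3} to the same substitution.
\end{itemize}
For radial and polynomial symbols only the first point is relevant, and the
gain over the method of \cite{KPV} is modest. In the other two cases the
whole apparatus of canonical transformations is removed. We also obtain
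\eqref{EQ:inv2} and \eqref{EQ:inv3} for non-elliptic symbols in the range
that \cite[Theorem 3.3]{RS2} gives for elliptic ones.

\medskip
The paper is arranged as follows. Section \ref{SEC:counting} contains the
argument. In Section \ref{SEC:symbols} we apply it to the four classes,
keeping the numbering of the theorems in \cite{RS2}. Section \ref{SEC:time}
deals with time-dependent coefficients, and Appendix \ref{SEC:tools} records
the Sobolev and Hardy inequalities that we use.

\medskip
We write $\jp{x}=(1+|x|^2)^{1/2}$, $x=(x_1,x')$, $\xi=(\xi_1,\xi')$,
$\R_+=(0,\infty)$ and $\partial_v=v\cdot\nabla$. For $n=1$ the primed
variables are absent. All Fourier transforms are unitary, and $c$, $C$ are
positive constants that may change from line to line. An estimate involving
an unbounded multiplier $b(D_x)$ is proved for the dense set of
$\varphi\in L^2$ with $b\widehat\varphi\in L^2$, and extends by continuity.

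\section{Invariant estimates under a counting assumption}
\label{SEC:counting}

Let $a\in C^1(\R^n\setminus0)$ be real-valued. We assume the following for
some integer $N$:
\begin{equation}\tag{{\bf N}}
\parbox{0.86\textwidth}{$\R^n\setminus0$ is covered by finitely many open
sets $U$. For each $U$ there is a basis of unit vectors $v$ such that, on
every line parallel to $v$, the function $a$ takes each value at most $N$
times at points of $U$ where $\partial_va\neq0$.}
\end{equation}
The origin is deleted from any $U$ that contains it.

The assumption enters through the substitution rule. Suppose that $g$ is
$C^1$ on an open set $J\subset\R$ and takes each value at most $N$ times on
$\{g'\neq0\}$. Then
\begin{equation}\label{EQ:subst}
\int_Jh(g(r))\,|g'(r)|\,dr\leq N\int_\R h(\tau)\,d\tau
\end{equation}
for every Borel function $h\geq0$. Indeed, a component $I$ of $\{g'\neq0\}$
contributes $\int_{g(I)}h$, and no point lies in more than $N$ of the
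intervals $g(I)$.

For $\psi\in\mathcal S(\R_t\times\R^n_x)$, let $\Psi(\tau,\xi)$ be its
Fourier transform in all variables, and $\widetilde\psi(\tau,x_1,\xi')$ its
Fourier transform in $(t,x')$ only. For a multiplier $b\geq0$, the theorems
of Plancherel and Fubini give
\[
\bigl(b(D_x)e^{ita(D_x)}\varphi,\psi\bigr)_\Ltx
=\sqrt{2\pi}\int b(\xi)\widehat\varphi(\xi)\,
\overline{\Psi(a(\xi),\xi)}\,d\xi.
\]
Hence, for $w=\jp{x}^s$ or $w=|x|^s$ with $s>0$, the estimate
\begin{equation}\label{EQ:general}
\n{w^{-1}b(D_x)e^{ita(D_x)}\varphi}_\Ltx\leq C\n{\varphi}_\Lx
\end{equation}
is equivalent by duality to
\begin{equation}\label{EQ:dual}
2\pi\int|\Psi(a(\xi),\xi)|^2\,b(\xi)^2\,d\xi\leq C^2\n{w\psi}^2_\Ltx
\qquad(\psi\in\mathcal S).
\end{equation}

\subsection{The basic estimate}

\begin{thm}\label{Th:main}
Assume {\rm(N)}. Suppose $n\geq1$ and $s>1/2$. Then estimate
\eqref{EQ:inv} holds.
\end{thm}

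\begin{proof}
We prove \eqref{EQ:dual} with $b^2=|\nabla a|$. On each $U$ we have
$|\nabla a|\leq C\sum_v|\partial_va|$. It therefore suffices to bound
$\int_U|\Psi(a(\xi),\xi)|^2|\partial_va|\,d\xi$ for one pair $(U,v)$, and
after a rotation we may take $v=(1,0,\ldots,0)$. Put
$c_s=\int_\R\jp{r}^{-2s}\,dr<\infty$. The Cauchy--Schwarz inequality in
$x_1$ gives
\begin{equation}\label{EQ:majorant}
2\pi|\Psi(\tau,\xi)|^2
\leq c_s\int\jp{x_1}^{2s}|\widetilde\psi(\tau,x_1,\xi')|^2\,dx_1
=:M(\tau,\xi').
\end{equation}
The right hand side does not depend on $\xi_1$. So we can apply
\eqref{EQ:subst} in $\xi_1$, for each fixed $\xi'$, and obtain
\begin{equation}\label{EQ:count}
\int_UM(a(\xi),\xi')\,|\partial_1a(\xi)|\,d\xi
\leq N\iint M(\tau,\xi')\,d\tau\,d\xi'.
\end{equation}
By Plancherel's theorem the last integral equals
$c_s\n{\jp{x_1}^s\psi}^2_{L^2}\leq c_s\n{\jp{x}^s\psi}^2_{L^2}$.
\end{proof}

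\begin{example}
Assumption (N) cannot simply be dropped. Take $n=1$,
$a(\xi)=\sin(\xi^2)$ and $\Psi(\tau,\xi)=e^{-\tau^2-(\xi-R)^2}$. The norm
$\n{\jp{x}^s\psi}_{L^2}$ is independent of $R$, whereas
\[
\int|\Psi(a(\xi),\xi)|^2|a'(\xi)|\,d\xi
\geq e^{-4}\int_R^{R+1}|a'(\xi)|\,d\xi\to\infty\qquad(R\to\infty).
\]
Thus \eqref{EQ:inv} fails for every $s$.
\end{example}

\subsection{Other weights}

To reach \eqref{EQ:inv2} and \eqref{EQ:inv3}, we only have to change the
majorant $M$.

\begin{thm}\label{Th:hom}
Assume {\rm(N)}. Let $Z\subset\R^n$ be a non-empty finite union of affine
subspaces of codimension at least $k$, and put $d(\xi)=\dist(\xi,Z)$.
\begin{itemize}
\item Suppose $1/2<s<k/2$. Then we have
\[
\n{|x|^{-s}d(D_x)^{1/2-s}|\nabla a(D_x)|^{1/2}e^{ita(D_x)}\varphi}_\Ltx
\leq C\n{\varphi}_\Lx.
\]
\item Suppose $k\geq3$ and $|\nabla a(\xi)|\geq c\min\{1,d(\xi)\}$ for
$\xi\neq0$. Then estimate \eqref{EQ:inv3} holds.
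\end{itemize}
\end{thm}

\begin{proof}
For the first part we prove \eqref{EQ:dual} with
$b^2=d^{1-2s}|\nabla a|$. As before, we consider one pair $(U,v)$ with
$v=(1,0,\ldots,0)$. For $\xi\notin Z$, apply Lemma \ref{Lem:Sobolev} to
$f=\widetilde\psi(\tau,\cdot,\xi')$ with $y=\xi_1$ and $\rho=d(\xi)$. Since
$d(z,\xi')\leq2\rho$ when $|z-\xi_1|<\rho$, we get
$d(\xi)^{1-2s}|\Psi(\tau,\xi)|^2\leq CM(\tau,\xi')$, where now
\[
M(\tau,\xi'):=\int|x_1|^{2s}|\widetilde\psi(\tau,x_1,\xi')|^2\,dx_1
+\int d(z,\xi')^{-2s}|\Psi(\tau,z,\xi')|^2\,dz.
\]
Again $M$ does not depend on $\xi_1$, so \eqref{EQ:count} applies. By
Plancherel's theorem and Hardy's inequality \eqref{EQ:HardyZ},
\[
\iint M\,d\tau\,d\xi'
=\n{|x_1|^s\psi}^2_{L^2}+\n{d^{-s}\Psi}^2_{L^2}
\leq C\n{|x|^s\psi}^2_{L^2}.
\]

In the second part, the lower bound on the gradient gives
\[
\jp{\nabla a}\leq C\bigl(|\nabla a|+d^{-1}|\nabla a|\bigr)
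\]
almost everywhere. We have already proved \eqref{EQ:dual}, with $s=1$, for
$b^2=|\nabla a|$ and for $b^2=d^{-1}|\nabla a|$. We add these two
inequalities and use $|x|\leq\jp{x}$.
\end{proof}

\section{Four classes of non-dispersive symbols}
\label{SEC:symbols}

It remains to check (N) and, for \eqref{EQ:inv2} and \eqref{EQ:inv3}, a
lower bound for $|\nabla a|$.

\subsection{Radial symbols}

\begin{thm}\label{Th:radial}
Suppose $n\geq1$ and $s>1/2$. Let $a(\xi)=f(|\xi|)$ with a real-valued
$f\in C^1(\R_+)$ whose derivative has finitely many zeros. Then estimate
\eqref{EQ:inv} holds.
\end{thm}

\begin{proof}
If $f'$ has $j$ zeros, then by Rolle's theorem $f$ takes each value at most
$j+1$ times. A line meets a sphere at most twice, so (N) holds with
$U=\R^n\setminus0$ and $N=2(j+1)$. Apply Theorem \ref{Th:main}.
\end{proof}

\subsection{Polynomial symbols}

\begin{thm}\label{Th:poly}
Suppose $n\geq1$ and $s>1/2$. Let $a$ be a real polynomial of degree at most
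$m$. Then estimate \eqref{EQ:inv} holds, with $C^2=nm\,c_s$.
\end{thm}

\begin{proof}
On a line, either $a$ is constant or it takes each value at most $m$ times.
So (N) holds with $U=\R^n\setminus0$, the standard basis and $N=m$. The
value of $C$ follows from \eqref{EQ:majorant}, \eqref{EQ:count} and
$|\nabla a|\leq\sum_j|\partial_ja|$.
\end{proof}

\subsection{Homogeneous symbols with a condition on the Hessian}

The following observation takes the place of the Malgrange preparation
theorem here, and of the Morse lemma in the next subsection.

\begin{lem}\label{Lem:Rolle}
Let $a$ be smooth near $\xi_0$, and suppose that some derivative of $a$ of
order $j\geq1$ does not vanish at $\xi_0$. Then there are a ball $B$ centred
at $\xi_0$ and a basis of unit vectors $v$ such that
$|\partial_v^ja|\geq c$ on $B$. On every line parallel to such a $v$, the
function $a$ takes each value at most $j$ times in $B$.

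If $a\in C^\infty(\R^n\setminus0)$ is positively homogeneous of order $m$
and $|\xi_0|=1$, then the same count holds in an open convex cone
containing $\xi_0$, on which $|\partial_v^ja(\xi)|\geq c|\xi|^{m-j}$.
\end{lem}

\begin{proof}
The homogeneous polynomial $v\mapsto\partial_v^ja(\xi_0)$ is not identically
zero. It is thus non-zero on a non-empty open cone, and this cone contains a
basis of unit vectors. Choose $B$ of radius less than $1/2$ by continuity.
A line meets $B$ in an interval, so Rolle's theorem gives the count. In the
homogeneous case, argue in the same way on the convex cone
$\bigcup_{\lambda>0}\lambda B$.
\end{proof}

\begin{thm}\label{Th:Hessian}
Let $a\in C^\infty(\R^n\setminus0)$ be real-valued and positively
homogeneous of order two. Assume that $\rank\nabla^2a\geq n-1$ at every
critical point $\xi\neq0$.
\begin{itemize}
\item Suppose $n\geq2$ and $s>1/2$. Then estimate \eqref{EQ:inv} holds.
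\item Suppose $(3-n)/2<\alpha<1/2$. Then estimate \eqref{EQ:inv2} holds.
\item Suppose $n>3$. Then estimate \eqref{EQ:inv3} holds.
\end{itemize}
\end{thm}

\begin{proof}
In all three cases $n\geq2$, so at each $\omega\in\Sph^{n-1}$ the gradient
or the Hessian of $a$ is non-zero. Finitely many of the cones from Lemma
\ref{Lem:Rolle} cover $\R^n\setminus0$. Hence (N) holds with $N=2$, and
Theorem \ref{Th:main} gives the first part.

Next, each $\omega\in\Sph^{n-1}$ has a conic neighbourhood on which
\begin{equation}\label{EQ:lower}
|\nabla a(\xi)|\geq c\dist(\xi,\R\omega).
\end{equation}
If $\nabla a(\omega)\neq0$, this follows from $|\nabla a(\xi)|\geq c|\xi|$.
If $\nabla a(\omega)=0$, Euler's identity gives
$\nabla^2a(\omega)\omega=0$, so by the rank assumption $\nabla^2a(\omega)$
is injective on $\omega^\perp$. Taylor's formula then gives
$|\nabla a(\omega+h)|\geq c|h|$ for small $h\perp\omega$, and
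\eqref{EQ:lower} follows by homogeneity.

By compactness, $|\nabla a|\geq cd$, where $d$ is the distance to a finite
union of lines. We apply Theorem \ref{Th:hom} with $k=n-1$. Its second part
gives \eqref{EQ:inv3} for $n>3$. For \eqref{EQ:inv2}, put $s=1-\alpha$. Then
$1/2<s<(n-1)/2$ and
\[
|\nabla a|^{\alpha}=|\nabla a|^{1/2-s}|\nabla a|^{1/2}
\leq Cd^{1/2-s}|\nabla a|^{1/2},
\]
so its first part applies.
\end{proof}

In \cite[Theorem 3.3]{RS2} the last two ranges are stated for elliptic $a$.
For non-elliptic $a$ they are replaced there by $(4-n)/2<\alpha<1/2$ and
$n>4$.

\begin{example}
The bound $\alpha>(3-n)/2$ is sharp. Take $n\geq2$, $a(\xi)=|\xi'|^2$ and
$\varphi(x)=g(x_1)f(x')$, where
$0\leq\widehat f\in C_0^\infty(\R^{n-1}\setminus0)$ and $f\neq0$. Let
$|g|^2$ run through an approximate identity. By Fatou's lemma,
\eqref{EQ:inv2} implies that
$|x'|^{\alpha-1}|D_{x'}|^\alpha e^{it|D_{x'}|^2}f$ is square integrable in
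$(t,x')$. Since $|D_{x'}|^\alpha e^{it|D_{x'}|^2}f$ is continuous and
non-zero at $(t,x')=(0,0)$, this forces $2(1-\alpha)<n-1$.
\end{example}

\subsection{Non-degenerate critical points}

Let $a_m\in C^\infty(\R^n\setminus0)$ be positively homogeneous of order
$m$. As in \cite{RS2}, we assume that for all large $|\xi|$ and all
multi-indices $\gamma$,
\begin{equation}\tag{{\bf L$'$}}
|\nabla a(\xi)|\geq c\jp{\xi}^{m-1},\qquad
|\partial^\gamma(a-a_m)(\xi)|\leq C_\gamma|\xi|^{m-1-|\gamma|}.
\end{equation}

\begin{thm}\label{Th:isolated}
Let $a\in C^\infty(\R^n)$ be real-valued and satisfy {\rm(L$'$)} with
$m\geq1$. Assume that its critical points are finite in number and
non-degenerate.
\begin{itemize}
\item Suppose $n\geq1$ and $s>1/2$. Then estimate \eqref{EQ:inv} holds.
\item Suppose $n>2$. Then estimate \eqref{EQ:inv3} holds.
\end{itemize}
\end{thm}

\begin{proof}
By (L$'$),
$\nabla a_m(\omega)=\lim_{\lambda\to\infty}\lambda^{1-m}
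\nabla a(\lambda\omega)\neq0$ for $\omega\in\Sph^{n-1}$. Lemma
\ref{Lem:Rolle} with $j=1$ provides finitely many convex cones $\Gamma$
covering $\R^n\setminus0$, each with a basis of vectors $v$ such that
$|\partial_va_m|\geq c|\xi|^{m-1}$ on $\Gamma$. Since
$\partial_v(a-a_m)=O(|\xi|^{m-2})$, we have $\partial_va\neq0$ on
$U=\Gamma\cap\{|\xi|>R\}$ for large $R$. A line parallel to $v$ meets $U$ in
at most two intervals, and $a$ is strictly monotone on each of them. The
compact set $\{|\xi|\leq R\}$ is covered by finitely many balls from Lemma
\ref{Lem:Rolle} with $j\leq2$. Hence (N) holds with $N=2$, and Theorem
\ref{Th:main} gives the first part.

Let $Z$ consist of the critical points and the origin. Near a critical
point $p$ we have $|\nabla a(\xi)|\geq c|\xi-p|$, by non-degeneracy. Outside
these neighbourhoods $|\nabla a|\geq c$, by compactness, (L$'$) and
$m\geq1$. Thus $|\nabla a|\geq c\min\{1,d\}$, and Theorem \ref{Th:hom} with
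$k=n$ gives the second part.
\end{proof}

The signature of the Hessian plays no role in this proof. In particular,
saddle points in dimension three need no separate treatment.

\section{Time-dependent coefficients}
\label{SEC:time}

The extension to the equation
$(i\partial_t+\kappa(t)a(D_x))u=0$, $u(0,x)=\varphi(x)$, is a change of the
time variable, as in \cite[Section 4]{RS2}. Its solution is
$u=e^{iK(t)a(D_x)}\varphi$, where $K(t)=\int_0^t\kappa(r)\,dr$.

\begin{thm}
Let $\kappa$ be real-valued, continuous and non-vanishing on an open
interval $I$, bounded or not. If \eqref{EQ:general} holds, then
\[
\n{|\kappa(t)|^{1/2}w^{-1}b(D_x)u(t,x)}_{L^2(I\times\R^n_x)}
\leq C\n{\varphi}_\Lx.
\]
This applies in particular to every estimate of Section \ref{SEC:symbols}.
\end{thm}

\begin{proof}
Use \eqref{EQ:subst} with $J=I$, $g=K$, $N=1$ and
$h(\tau)=\n{w^{-1}b(D_x)e^{i\tau a(D_x)}\varphi}_\Lx^2$.
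\end{proof}

\appendix
\section{Sobolev and Hardy inequalities}
\label{SEC:tools}

Both inequalities are classical, and they are used only in Theorem
\ref{Th:hom}. The first is the Sobolev embedding on an interval of length
$2\rho$.

\begin{lem}\label{Lem:Sobolev}
Suppose $s>1/2$. For all $f\in\mathcal S(\R)$, $y\in\R$ and $\rho>0$ we have
\[
\rho^{1-2s}|\widehat f(y)|^2\leq C_s\left(\int|x|^{2s}|f(x)|^2\,dx
+\rho^{-2s}\int_{|z-y|<\rho}|\widehat f(z)|^2\,dz\right).
\]
\end{lem}

\begin{proof}
Replacing $\widehat f(z)$ by $\widehat f(y+\rho z)$, we may take $y=0$ and
$\rho=1$. Fix an integer $j\geq s$ and $\chi\in\mathcal S(\R)$ with
$\chi(0)=1$ and $\supp\widehat\chi\subset(-1/j,1/j)$. The Schwartz function
$\theta=1-(1-\chi)^j$ satisfies $\supp\widehat\theta\subset(-1,1)$ and
$|x|^{-s}(1-\theta)\in L^2(\R)$. Now apply the Cauchy--Schwarz inequality to
both terms of
\[
\sqrt{2\pi}\,\widehat f(0)=\int f(x)(1-\theta(x))\,dx
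+\int_{-1}^1\widehat f(z)\widehat\theta(-z)\,dz.\qedhere
\]
\end{proof}

The second is Hardy's inequality, a special case of Stein and Weiss
\cite[Theorem B$^*$]{SW}: for $0<s<l/2$ and $f\in\mathcal S(\R^l)$,
\begin{equation}\label{EQ:Hardy}
\bigl\||\xi|^{-s}\widehat f\,\bigr\|_{L^2(\R^l)}
\leq C\bigl\||x|^sf\bigr\|_{L^2(\R^l)}.
\end{equation}
For $Z$, $d$ and $s$ as in the first part of Theorem \ref{Th:hom}, it gives
\begin{equation}\label{EQ:HardyZ}
\n{d(\xi)^{-s}\Psi}_{L^2(\R_\tau\times\R^n_\xi)}\leq C\n{|x|^s\psi}_\Ltx.
\end{equation}
Indeed, $d^{-2s}\leq\sum_L\dist(\cdot,L)^{-2s}$, where $L$ runs over the
subspaces that make up $Z$, so it is enough to treat one $L$. After a
translation of $\xi$, which leaves $|\psi|$ unchanged, and a rotation, we
have $L=\{\xi_1=\cdots=\xi_l=0\}$ with $l\geq k$. We then use
\eqref{EQ:Hardy} in $x_1,\ldots,x_l$ and Plancherel's theorem in the other
variables.

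\end{document}
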